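\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[The Riemann Hypothesis for zeta-polynomials]
{A direct proof of the Riemann Hypothesis for zeta-polynomials of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono, Rolen, and Sprung attached a polynomial $Z_f(s)$ to every newform
$f\in S_k(\Gamma_0(N))$ of even weight $k\geq4$. They showed that
$Z_f(s)=\pm Z_f(1-s)$ and that all zeros of $Z_f(s)$ have real part $1/2$.
We give a short proof which treats all weights, levels, and signs at once.
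We obtain $Z_f(s)$ from the completed $L$-function by applying $k-2$ two-term
difference operators, and we control each of them by the triangle inequality.
The proof uses neither the zeros of period polynomials nor the theorem of
Rodriguez-Villegas. It needs only classical Hecke theory and the theorems of
Hadamard and Hurwitz.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\noindent Throughout, $f=\sum_{\ell\geq1}a(\ell)q^\ell$ is a normalized newform
in $S_k(\Gamma_0(N))$, where $k\geq4$ is even, and we put $n:=k-2$. The series
$L(f,s)=\sum_{\ell\geq1}a(\ell)\ell^{-s}$ has the completion
\[
\Lambda(f,s):=\Big(\frac{\sqrt N}{2\pi}\Big)^s\Gamma(s)L(f,s),
\]
and there is a sign $\epsilon(f)=\pm1$ for which
\begin{equation}\label{FE}
\Lambda(f,s)=\epsilon(f)\Lambda(f,k-s).
\end{equation}

Manin \cite{M} suggested that the critical values $L(f,1),\dots,L(f,k-1)$ should
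give rise to \emph{zeta-polynomials}, which are symmetric up to sign under
$s\mapsto1-s$ and vanish only on the line $\re(s)=1/2$. Ono, Rolen, and Sprung
\cite{ORS} constructed such polynomials from the moments
\[
M_f(m):=\frac1{n!}\sum_{j=0}^{n}\binom nj\Lambda(f,j+1)j^m
\qquad(\text{with }0^0=1)
\]
and the signed Stirling numbers $\mathrm s(n,m)$, which are given by
\[
(x)_n:=x(x-1)\cdots(x-n+1)=\sum_{m=0}^n\mathrm s(n,m)x^m.
\]
Their polynomial is
\begin{equation}\label{Zdef}
Z_f(s):=\epsilon(f)\sum_{h=0}^{n}(-s)^h\sum_{m=0}^{n-h}
\binom{m+h}{h}\mathrm s(n,m+h)M_f(m).
\end{equation}
Our purpose is to give a simple proof of their main theorem
\cite[Theorem 1.1]{ORS}.

\begin{theorem}[Ono--Rolen--Sprung]\label{Thm1}
For every level $N$, every even $k\geq4$, and every newform
$f\in S_k(\Gamma_0(N))$, the polynomial $Z_f(s)$ has these two properties.
\begin{enumerate}
\item It satisfies the identity $Z_f(s)=\epsilon(f)Z_f(1-s)$.
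\item All of its zeros lie on the line $\re(s)=1/2$.
\end{enumerate}
\end{theorem}

The proof comes from a different formula for $Z_f(s)$. We center the
$L$-function by writing
\[
F(u):=\Lambda\big(f,\tfrac k2+u\big).
\]
For a parameter $w\in\C$ and an integer $m\geq1$, we define an operator on
functions of $u$ by
\begin{equation}\label{Ddef}
(D_mg)(u):=\big(u+w+\tfrac m2\big)\,g\big(u+\hf\big)
+\big(u+w-\tfrac m2\big)\,g\big(u-\hf\big).
\end{equation}

\begin{theorem}\label{Thm2}
In this notation, every $w\in\C$ satisfies
\[
Z_f\big(\hf-w\big)=\frac{\epsilon(f)}{n!}\,(D_1D_2\cdots D_nF)(0).
\]
\end{theorem}

To see why this helps, replace $F$ by a partial Hadamard product, and let $u$ and
$w$ have positive real part. At each of the $n$ steps, the first term of
\eqref{Ddef} turns out to be larger in modulus than the second. The sum therefore
does not vanish, and this nonvanishing yields the same inequality at the next
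step.

\begin{remark}
The proof in \cite{ORS} has two stages. The first is the theorem of Jin, Ma, Ono,
and Soundararajan \cite{JMOS} that the period polynomial
\[
R_f(z):=\sum_{j=0}^n\binom nj\Lambda(f,k-1-j)z^j
\]
vanishes only on the unit circle. This followed work in level one by Conrey,
Farmer, and Imamo\u{g}lu \cite{CFI} and by El-Guindy and Raji \cite{ER}. The
argument in \cite{JMOS} distinguishes four ranges of weights. It uses Deligne's
bound and Waldspurger's positivity theorem, and it leaves finitely many forms with
$8\leq k\leq40$ to a computer. In the second stage one finds the order of $R_f$ at
$z=1$ for each sign, identifies $Z_f$ as a transform of $R_f$, and applies a
theorem of Rodriguez-Villegas \cite{RV} to pass from the circle to the line.

The closest recent work is due to S.~Jin, who studies the polynomials
$\sum_j\binom njH(j-\frac n2)z^j$ for real, even or odd, entire functions $H$ of
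order at most one with zeros in a vertical strip. According to the introduction
of \cite{J}, a companion paper shows that their zeros lie on the unit circle once
$n$ is large enough relative to the width of the strip. (We know that paper only
through this summary.) A result of this kind replaces the first stage and leaves
the second in place. Theorem~\ref{Thm2} lets us replace both by one elementary
lemma.
\end{remark}

\begin{remark}
Comparing the moduli of two shifts of a function, one linear factor at a time, is
a classical device of Hermite--Biehler type. It was used by P\'olya \cite{P} and
de Bruijn \cite{dB}, and for completed $L$-functions by Lagarias \cite{L}. For
$\Lambda(f,s)$ at real points it appears in \cite[Lemma 2.1]{JMOS}. Katkova,
Tyaglov, and Vishnyakova \cite{KTV} study its consequences for two-term operators
with variable coefficients. The proof in \cite{RV} also iterates two-term
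operators, but their coefficients are the zeros of the input polynomial, which
must be located first. The truncations in Lemma~\ref{Approx} are standard, and
are also used in \cite{J}. What we believe to be new is the factorization in
Theorem~\ref{Thm2}, and its use to go straight from $\Lambda(f,s)$ to $Z_f(s)$.
\end{remark}

Section~\ref{Proofs} contains two lemmas, followed by the proofs of
Theorems~\ref{Thm2} and \ref{Thm1}. Section~\ref{Examples}, which the proofs do
not use, illustrates the method in weight $4$ and recovers the theorem on period
polynomials.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{Proofs}

\subsection{Dominant polynomials}

Let $\HH:=\{u\in\C:\re(u)>0\}$. We call a polynomial $g\in\C[u]$ \emph{dominant}
if
\[
g\big(u+\hf\big)\neq0\quad\text{and}\quad
\big|g\big(u-\hf\big)\big|\leq\big|g\big(u+\hf\big)\big|
\qquad\text{for all }u\in\HH.
\]

\begin{lemma}\label{Key}
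Let $g\in\C[u]$.
\begin{enumerate}
\item If $g$ has real coefficients, is even or odd, and has no zeros with
$\re(u)>1/2$, then $g$ is dominant.
\item If $g$ has no zeros in $\HH$, then $g$ is dominant.
\item If $g$ is dominant, $w\in\HH$, and $m\geq1$, then the polynomial $D_mg$ has
no zeros in $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $t$ we have $|x+t-\alpha|^2-|x-t-\alpha|^2=4t\re(x-\alpha)$. Writing $g$
as a product of linear factors, we obtain
\begin{equation}\label{Mono}
|g(x-t)|\leq|g(x+t)|\qquad
\text{if $t\geq0$ and every zero $\alpha$ of $g$ has $\re(\alpha)\leq\re(x)$.}
\end{equation}
Now let $u\in\HH$. In both (1) and (2), the hypothesis gives $g(u+\hf)\neq0$.

For (1), write $u=t+iy$ with $t>0$. Since $g$ is real and even or odd, we have
$|g(v)|=|g(-\bar v)|$ for all $v$. Hence \eqref{Mono} with $x=\hf+iy$ gives
\[
\big|g\big(u-\hf\big)\big|=\big|g\big(\hf+iy-t\big)\big|
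\leq\big|g\big(\hf+iy+t\big)\big|=\big|g\big(u+\hf\big)\big|.
\]
For (2), take $x=u$ and $t=1/2$ in \eqref{Mono}.

For (3), the point $u+w$ lies in $\HH$, so it is strictly closer to $m/2$ than to
$-m/2$. Therefore
\[
|(D_mg)(u)|\geq
\Big(\big|u+w+\tfrac m2\big|-\big|u+w-\tfrac m2\big|\Big)
\big|g\big(u+\hf\big)\big|>0.\qedhere
\]
\end{proof}

\subsection{The Hadamard product}

Besides \eqref{FE}, we need three textbook facts about newforms on $\Gamma_0(N)$
(see \cite[Chapters 5 and 14]{IK}). The coefficients $a(\ell)$ are real, the
function $\Lambda(f,s)$ is entire of order at most one, and the Euler product
\[
L(f,s)=\prod_{p\mid N}\big(1-a(p)p^{-s}\big)^{-1}
\prod_{p\nmid N}\big(1-a(p)p^{-s}+p^{k-1-2s}\big)^{-1}
\]
converges absolutely for $\re(s)>(k+1)/2$. Neither the Euler factors nor
$\Gamma(s)$ can vanish, so
\begin{equation}\label{ZeroFree}
F(u)\neq0\qquad\text{for }\re(u)>1/2.
\end{equation}

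\begin{remark}
The absolute convergence does not require Deligne's bound. Since
$y^{k/2}|f(x+iy)|$ is bounded, Parseval's identity at $y=1/X$ gives
$\sum_{\ell\leq X}|a(\ell)|^2\ll X^k$. The Cauchy--Schwarz inequality then gives
$\sum_{\ell\leq X}|a(\ell)|\ll X^{(k+1)/2}$.
\end{remark}

\begin{lemma}\label{Approx}
There are dominant polynomials $F_1,F_2,\dots$ which converge to $F$ locally
uniformly on $\C$.
\end{lemma}

\begin{proof}
By \eqref{FE}, the function $F$ is even or odd. Thus $F(u)=u^dG(u^2)$ for some
$d\geq0$, where $G$ is entire of order at most $1/2$, has real Taylor
coefficients, and satisfies $G(0)\neq0$. By Hadamard's theorem
\cite[\S8.24]{T}, an entire function of order less than one with $G(0)\neq0$
equals $G(0)\prod_\alpha(1-v/\alpha)$, where $\alpha$ runs over its zeros with
multiplicity and $\sum_\alpha|\alpha|^{-1}<\infty$. So the polynomials
\[
F_r(u):=G(0)\,u^d\prod_{|\alpha|\leq r}\Big(1-\frac{u^2}{\alpha}\Big)
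\]
converge to $F$ locally uniformly. Each $F_r$ is even or odd, and it has real
coefficients because conjugation permutes the $\alpha$. Its zeros are zeros of
$F$, so it is dominant by \eqref{ZeroFree} and Lemma~\ref{Key} (1).
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

The binomial theorem gives
\[
(j-s)_n=\sum_{l=0}^n\mathrm s(n,l)(j-s)^l
=\sum_{h=0}^n(-s)^h\sum_{m=0}^{n-h}\binom{m+h}h\mathrm s(n,m+h)j^m.
\]
As in \cite{ORS}, the definition \eqref{Zdef} may therefore be written as
\begin{equation}\label{Closed}
Z_f(s)=\frac{\epsilon(f)}{n!}\sum_{j=0}^n\binom nj(j-s)_n\,
F\big(j-\tfrac n2\big).
\end{equation}
We claim that for every integer $n\geq0$ and every function $g$ we have
\begin{equation}\label{Iterate}
(D_1\cdots D_ng)(u)=\sum_{j=0}^n\binom nj(x+j)_n\,g\big(u+j-\tfrac n2\big),
\qquad\text{where }x:=u+w-\hf.
\end{equation}
This is trivial for $n=0$. For $n\geq1$, put $c_j:=(x+j)_n\,g(u+j-\frac n2)$. By
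\eqref{Ddef},
\[
(D_ng)\big(u+j-\tfrac{n-1}2\big)
=(x+j+1)\,g\big(u+j+1-\tfrac n2\big)+(x+j+1-n)\,g\big(u+j-\tfrac n2\big),
\]
and multiplication by $(x+j)_{n-1}$ turns the right side into $c_{j+1}+c_j$. The
case $n-1$ of the claim, applied to $D_ng$, and Pascal's rule now give
\[
(D_1\cdots D_ng)(u)=\sum_{j=0}^{n-1}\binom{n-1}j(c_{j+1}+c_j)
=\sum_{j=0}^n\binom njc_j.
\]
This proves \eqref{Iterate}. The theorem follows on taking $g=F$ and $u=0$, and
comparing with \eqref{Closed} at $s=\hf-w$.\qed

\subsection{Proof of Theorem \ref{Thm1}}

For (1), replace $s$ by $1-s$ and $j$ by $n-j$ in \eqref{Closed}. Since $n$ is
even, we have $(n-1-j+s)_n=(j-s)_n$, and \eqref{FE} gives
$F(\frac n2-j)=\epsilon(f)F(j-\frac n2)$. Hence $Z_f(1-s)=\epsilon(f)Z_f(s)$.

For (2), let $F_r$ be as in Lemma~\ref{Approx}, and let $w\in\HH$. Applying parts
(3) and (2) of Lemma~\ref{Key} alternately, we find that each of
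\[
D_nF_r,\quad D_{n-1}D_nF_r,\quad\dots,\quad D_1\cdots D_nF_r
\]
has no zeros in $\HH$ and is dominant. In particular,
\[
Q_r(w):=(D_1\cdots D_nF_r)(1/r)\neq0\qquad\text{for all }w\in\HH.
\]
By \eqref{Iterate} and Theorem~\ref{Thm2}, the $Q_r(w)$ are polynomials in $w$
which converge locally uniformly to $\epsilon(f)\,n!\,Z_f(\hf-w)$ as
$r\to\infty$. Hurwitz's theorem \cite[\S3.45]{T} says that a locally uniform
limit of nowhere vanishing holomorphic functions on a domain vanishes either
nowhere or identically. The second case does not occur, because $n/2\geq1$, and so
\eqref{Closed} and \eqref{ZeroFree} give
\[
Z_f(0)=\epsilon(f)F(n/2)\neq0.
\]
Thus $Z_f(s)\neq0$ for $\re(s)<1/2$. By (1), the same holds for
$\re(s)>1/2$.\qed

\section{Examples}\label{Examples}

\subsection{Newforms of weight $4$}

When $k=4$, Theorem~\ref{Thm2} reads
\[
2\epsilon(f)Z_f\big(\hf-w\big)
=\big(w+\hf\big)\big(w+\tfrac32\big)F(1)
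+2\big(w^2-\tfrac14\big)F(0)
+\big(w-\hf\big)\big(w-\tfrac32\big)F(-1).
\]
If $\epsilon(f)=-1$, this says that $Z_f(s)=(2s-1)\Lambda(f,3)$. If
$\epsilon(f)=1$ and $\theta:=\Lambda(f,2)/\Lambda(f,3)$, it says that
\[
Z_f\big(\hf-w\big)=\Lambda(f,3)\Big((1+\theta)w^2+\frac{3-\theta}4\Big).
\]
The dominance of the $F_r$ at $u=1/2$ gives $|\theta|\leq1$ in the limit, so any
zero has $w^2<0$, in agreement with Theorem~\ref{Thm1}. For the newform of level
$8$, the values $L(f,2)\approx0.69003$ and $L(f,3)\approx0.87470$ recorded in
\cite{JMOS} give $\theta\approx0.876$. The zeros are then approximately
$\hf\pm0.532i$.

\subsection{Period polynomials}

The same argument with constant coefficients recovers the unit circle theorem of
\cite{JMOS}. In view of Jin's work mentioned above, we claim no novelty for this
application. Let
\[
(Eg)(u):=g\big(u+\hf\big)+z\,g\big(u-\hf\big),
\qquad\text{so that}\qquad R_f(z)=(E^nF)(0).
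\]
If $|z|<1$ and $g$ is dominant, then $|(Eg)(u)|\geq(1-|z|)\,|g(u+\hf)|>0$ on
$\HH$, and so $Eg$ is dominant by Lemma~\ref{Key} (2). Hence the polynomials
$z\mapsto(E^nF_r)(1/r)$ have no zeros in the open unit disk. They converge locally
uniformly to $R_f(z)$, and $R_f(0)=F(n/2)\neq0$. By Hurwitz's theorem, $R_f$ has
no zeros with $|z|<1$. Finally, \eqref{FE} gives
$z^nR_f(1/z)=\epsilon(f)R_f(z)$, so there are no zeros with $|z|>1$ either.

\end{document}
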